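\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\outs}{\mathrm{out}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{On the monotone formula size of recursive majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The recursive majority function of height $h$ is given by a complete ternary
tree of majority gates. Expanding every gate yields a monotone formula of size
$5^h$, whereas the best known lower bound is $(1+o(1))4^h$. We prove that the
monotone formula size is exactly $5^h$. This answers a question of Ueno and
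closes, for monotone formulas, a gap left by Laplante, Lee and Szegedy. The
result follows from a composition theorem without error term: for every
non-constant monotone function $f$, the majority of three copies of $f$ on
disjoint variables has exactly five times the monotone formula size of $f$. We
also show that the corresponding statement fails when majority is the inner
function.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to build large Boolean functions from small ones is
\emph{composition}: each variable of an outer function $g$ is replaced by a copy
of an inner function $f$ on its own block of variables. A formula for the
resulting function $g\circ f$ is obtained by substituting a formula for $f$ into
a formula for $g$, and its size is the product of the two sizes. It is usually
very hard to decide whether anything better can be done, since a formula may mix
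the blocks in arbitrary ways.

The simplest monotone function that cannot be written with one occurrence of each
variable is the majority of three bits,
\begin{equation}\label{eq:maj}
 \Maj(x,y,z)=(x\land y)\lor\big((x\lor y)\land z\big).
\end{equation}
Its $h$-fold composition $\Maj^h$, a function of $3^h$ variables, is called
\emph{recursive majority}. It has long served as a test case for lower bound
methods, both for randomized decision trees~\cite{SW86,JKS03,MNSSTX16} and for
quantum query algorithms~\cite{LLS06,RS08}.

By~\eqref{eq:maj}, $\Maj^h$ has a monotone formula of size $5^h$. Laplante, Lee
and Szegedy~\cite{LLS06} recorded this as the best known upper bound and proved a
lower bound of $4^h$, which holds even if negations are allowed.
Ueno~\cite{Ueno09} asked for the true monotone formula size. He raised the
monotone lower bound to $4^h+\frac{13}{36}(\frac83)^h$ for $h\ge2$, and to $20$
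for $h=2$. To our knowledge these are the best bounds to date. In particular, the
base of the exponential was not known to exceed $4$, and already the value for
$h=2$ was open.

The question is an instance of the composition problem of Karchmer, Raz and
Wigderson~\cite{KRW95}, who conjectured that substitution is close to optimal.
For monotone formulas, de Rezende et al.~\cite{RMNPR20} proved a composition
theorem for inner functions whose hardness comes from a lifting theorem. For
arbitrary inner functions, Chukhin et al.~\cite{CKMS26} showed that the freedom
to choose among polynomially many instances saves only logarithmic depth. For
formulas with negations, a strong form of the conjecture was recently refuted by
Karchmer and Karchmer~\cite{KK26}. The positive results are asymptotic and do not
apply here. Each level of $\Maj^h$ contributes only a constant factor, so a
composition theorem that determines this factor cannot afford any loss.

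\smallskip

Formula size is commonly studied through the task of separating two sets of
assignments, in the form of the communication game of Karchmer and
Wigderson~\cite{KW90}, the rectangle measures of Razborov~\cite{Raz90}, or the
formula size game of Hella and V\"a\"an\"anen~\cite{HV15}. The bound of
Khrapchenko~\cite{Khr71} and the adversary bound of~\cite{LLS06} assign weights
to pairs of assignments. Both are subsumed by the linear programming bound of
Karchmer, Kushilevitz and Nisan~\cite{KKN95}, as shown by Lee~\cite{Lee07}, and
Ueno's results come from adding constraints to that linear program.

We also work with separation, and follow one branch of the formula while
maintaining an invariant. However, we use no weights and no information about the
inner function. The invariant compares the number of leaves in each block with
the sizes of optimal formulas for six separation problems. Its main feature is
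that a discarded subformula can be charged to these problems in a cyclic pattern,
so that each of its leaves is paid for only once.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Function & Lower bound in~\cite{Ueno09} & Substitution & This paper\\
\midrule
$\Maj^2$ & $20$ & $25$ & $=25$\\[2pt]
$\Maj^h$, $h\geq 2$ & $4^h+\frac{13}{36}(\frac83)^h$ & $5^h$ & $=5^h$\\[2pt]
$\Maj^h\circ f$ & -- & $5^hL(f)$ & $=5^hL(f)$\\[2pt]
$g\circ\Maj$ & -- & $55$ & $\le54$\\
\bottomrule
\end{tabular}
\medskip
\caption{Monotone formula size $L$ of compositions with majority. Here $f$ is any
non-constant monotone function, and $g$ is the function of
Theorem~\ref{thm:inner}. ``Substitution'' is the product of the sizes of the
composed functions.}
\label{tab:results}
\end{table}

\subsection*{Contribution}

We determine the monotone formula size of recursive majority for every height.
The results are summarized in Table~\ref{tab:results}, and all proofs are
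self-contained.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:lower} we prove a
lower bound for the majority of three arbitrary monotone functions on disjoint
variables. It combines two arguments. The first shows that one of the three
blocks must be paid for twice. The second shows that the other two blocks cannot
both be cheap, unless that block is paid for three times.

In Section~\ref{sec:upper} we match the lower bound and obtain the value $5^h$.
We then give two upper bounds that explain the shape of the proof. The size of a
composition is not multiplicative when majority is the inner function, and the
linear programming bound for $\Maj^h$ is at most $4.5^h$.

Our lower bounds concern monotone formulas only. With negations, the gap between
$4^h$ and $5^h$ remains.

\section{Preliminaries}\label{sec:prelim}

\begin{defi}[Formulas]
A \emph{formula} over a finite set $X$ of variables is a binary tree whose inner
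nodes are labelled by $\land$ or $\lor$ and whose leaves are labelled by variables
from $X$ or by the constants $0$ and $1$. Its \emph{size} $|F|$ is the number of
leaves labelled by variables.
\end{defi}

Thus all formulas in this paper are monotone. Constants can be removed from a
formula for a non-constant function without increasing its size, so we obtain the
usual measure. A formula $F$ \emph{accepts} an assignment $x\in\{0,1\}^X$ if
$F(x)=1$ and \emph{rejects} it otherwise. It accepts (rejects) a set if it accepts
(rejects) every element of it. We write $F\le G$ if $F(x)\le G(x)$ for all $x$.

\begin{defi}[Separation]
Let $A,B\subseteq\{0,1\}^X$. A formula \emph{separates $A$ from $B$} if it accepts
$A$ and rejects $B$. The least size of such a formula over $X$ is denoted by
$L(A,B)$. The \emph{monotone formula size} of a monotone function $f$ is
$L(f):=L(f^{-1}(1),f^{-1}(0))$.
\end{defi}

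We use $L(A,B)$ only when a separating formula exists. In that case $L(A,B)\geq1$
if and only if both sets are non-empty. The next statement is a form of the
standard subadditivity of $L$.

\begin{prop}\label{prop:sub}
Let $H$ be a formula over $X$ that rejects $B$, and let
$A':=\{a\in A\mid H(a)=0\}$. Then $L(A',B)\ge L(A,B)-|H|$.
\end{prop}
\begin{proof}
If $G$ separates $A'$ from $B$, then $G\lor H$ separates $A$ from $B$.
\end{proof}

\begin{defi}[Composition]
For a function $g$ of $m$ variables, let
$(g\circ f)(x_1,\dots,x_m):=g(f(x_1),\dots,f(x_m))$, where $x_1,\dots,x_m$ are
disjoint blocks of variables. The function $\Maj^0$ is a single variable, and
$\Maj^{h+1}:=\Maj\circ\Maj^h$.
\end{defi}

Let $\bar x$ be the bitwise complement of $x$, and $\bar A:=\{\bar a\mid a\in A\}$.
The \emph{dual} $F^d$ of a formula arises by exchanging $\land$ with $\lor$ and
$0$ with $1$. It satisfies $F^d(x)=1-F(\bar x)$, and the same equation defines the
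dual of a function. Consequently $L(A,B)=L(\bar B,\bar A)$ and $L(f)=L(f^d)$.
Majority is its own dual.

\begin{defi}[Siblings]
Let $v$ be a node of $F$. The subformula rooted at $v$ is $F^v$, and $F[v/c]$ is
the result of replacing it by the constant $c$. Every gate strictly above $v$ has
one argument that does not contain $v$. We call this subformula an
\emph{$\lor$-sibling} or an \emph{$\land$-sibling} of $v$, according to the label
of the gate. Let $O_v$ be the disjunction of all $\lor$-siblings and $N_v$ the
conjunction of all $\land$-siblings. An empty disjunction is $0$ and an empty
conjunction is $1$.
\end{defi}

\begin{prop}\label{prop:path}
Let $v$ be a node of $F$ and let $x$ be an assignment.
\begin{enumerate}
\item $F[v/0]\le F\le F[v/1]$ and $N_v\land F^v\le F\le O_v\lor F^v$.
\item If $F(x)=0$ and $F[v/1](x)=1$, then $O_v(x)=F^v(x)=0$.
\item If $F(x)=1$ and $F[v/0](x)=0$, then $N_v(x)=F^v(x)=1$.
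\end{enumerate}
\end{prop}
\begin{proof}
The first chain in (1) is monotonicity. If $F^v$ and all $\lor$-siblings have value
$0$, then so does every node on the path from $v$ to the root. Hence
$F\le O_v\lor F^v$, and the remaining inequality is dual.

For (2), replacing $F^v$ by $1$ changes the value of the root, so it changes the
value of every node on the path. Values can only increase, so all these nodes have
value $0$ in $F$. This includes $v$ and all $\lor$-gates on the path. Item (3) is
dual.
\end{proof}

\section{Lower bounds for compositions with majority}\label{sec:lower}

The whole section is devoted to the following theorem. We derive it at the end
from two lemmas on the number of leaves in the individual blocks.

\begin{thm}\label{thm:lower}
Let $f_1,f_2,f_3$ be non-constant monotone functions on pairwise disjoint sets of
variables. Then
\[
 L\big(\Maj(f_1,f_2,f_3)\big)\;\ge\;L(f_1)+L(f_2)+L(f_3)+2\min_i L(f_i).
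\]
\end{thm}

Let $X_i$ be the set of variables of $f_i$, called the $i$th \emph{block}, and let
$\ell_i:=L(f_i)\geq 1$. Block indices are read modulo $3$, and $i,j,k$ always denote
the three indices in some order. For a formula $F$ over $X_1\cup X_2\cup X_3$, let
$|F|_i$ be the number of leaves labelled from $X_i$. In an expression such as
$F(a_i,a_j,\zero_k)$, the subscript of an argument names the block to which it is
assigned. The constant assignments to $X_k$ are $\zero_k$ and $\one_k$.

\subsection{Positions and their costs}

Let $F_{ij}$ be the formula over $X_i$ that results from $F$ by setting all
variables of $X_j$ to $1$ and all variables of $X_k$ to $0$. Thus
\[
 F_{ij}(x_i)=F(x_i,\one_j,\zero_k)\qquad\text{and}\qquad |F_{ij}|=|F|_i.
\]
Forcing the answer into one block by such constants goes back to~\cite{KRW95}.

If $F$ computes $\Maj(f_1,f_2,f_3)$, then both $F_{ij}$ and $F_{ik}$ compute $f_i$.
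We therefore have six formulas for the inner functions, but the two that belong
to one block may use the same leaves. In~\eqref{eq:maj} this happens for $z$. Our
task is to limit such sharing. For the induction we need a more general problem, in
which the six inner problems may differ.

\begin{defi}[Positions]
A \emph{position} $P$ consists of non-empty sets
$A_{ij},B_{ij}\subseteq\{0,1\}^{X_i}$ for all six ordered pairs $(i,j)$. A formula
$F$ \emph{solves} $P$ if, for every ordering $i,j,k$,
\begin{align}
 F(a_i,a_j,\zero_k)&=1&&\text{for all $a_i\in A_{ij}$ and $a_j\in A_{ji}$,}\tag{A}\\
 F(b_i,b_j,\one_k)&=0&&\text{for all $b_i\in B_{ij}$ and $b_j\in B_{ji}$.}\tag{B}
\end{align}
The \emph{costs} of $P$ are the six numbers $c_{ij}(P):=L(A_{ij},B_{ik})$.
\end{defi}

Note the different second indices in the definition of the costs. The
\emph{initial position} has $A_{ij}=f_i^{-1}(1)$ and $B_{ij}=f_i^{-1}(0)$, so its
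costs are $c_{ij}=\ell_i$. Every formula for $\Maj(f_1,f_2,f_3)$ solves it.

\begin{lem}\label{lem:cost}
If $F$ solves $P$, then $F_{ij}$ separates $A_{ij}$ from $B_{ik}$. In particular,
$1\le c_{ij}(P)\le|F|_i$.
\end{lem}
\begin{proof}
Fix $a_j\in A_{ji}$ and $b_k\in B_{ki}$. For $a_i\in A_{ij}$, condition (A) gives
$F_{ij}(a_i)\ge F(a_i,a_j,\zero_k)=1$. For $b_i\in B_{ik}$, condition (B) gives
$F_{ij}(b_i)\le F(b_i,\one_j,b_k)=0$.
\end{proof}

Both of our arguments rest on the next observation. If a product set is covered
by two sets, then the first projects onto the whole first factor or the second
projects onto the whole second factor. For monotone formulas this translates into
a statement about size.

\begin{lem}\label{lem:product}
Let $A,B\subseteq\{0,1\}^{X_i}$ and $A',B'\subseteq\{0,1\}^{X_j}$. Let $G,H$ be
formulas such that $G_{ij}$ rejects $B$, $H_{ji}$ rejects $B'$, and
\[
 (G\lor H)(a_i,a_j,\zero_k)=1\qquad\text{for all $a_i\in A$ and $a_j\in A'$.}
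\]
Then $|G|_i\ge L(A,B)$ or $|H|_j\ge L(A',B')$.
\end{lem}
\begin{proof}
Suppose both inequalities fail. Then $G_{ij}$ is too small to separate $A$ from $B$.
Since it rejects $B$, there is $a_i\in A$ with $G(a_i,\one_j,\zero_k)=0$. Likewise,
there is $a_j\in A'$ with $H(\one_i,a_j,\zero_k)=0$. By monotonicity, both $G$ and
$H$ reject $(a_i,a_j,\zero_k)$, a contradiction.
\end{proof}

\subsection{A lower bound via discarding subformulas}

We show that in at least one block, sharing leaves saves nothing. The proof can be
read as a strategy for the second player in a formula size game such as the one
in~\cite{HV15}, with a separate resource for each block. At a gate she discards one
argument and shrinks the position until the other argument solves it alone.

At a disjunction, three product sets have to be shrunk, one for each pair of
blocks. It suffices to shrink one factor of each. If these factors are chosen
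cyclically, then they lie in three different blocks, and no leaf is charged twice.
The point is that one of the two cyclic choices is always available.

\begin{lem}\label{lem:double}
If $F$ solves $P$, then $|F|_i\ge c_{ij}(P)+c_{ik}(P)$ for some block $i$.
\end{lem}
\begin{proof}
We use induction on the number of nodes of $F$, for all positions simultaneously.
By Lemma~\ref{lem:cost}, $F$ has leaves from all three blocks, so it is not a
single leaf.

Let $P^d$ be the position with the sets $\bar B_{ij}$ in place of $A_{ij}$ and
$\bar A_{ij}$ in place of $B_{ij}$. Then $F^d$ solves $P^d$, and
\[
 c_{ij}(P^d)=L(\bar B_{ij},\bar A_{ik})=L(A_{ik},B_{ij})=c_{ik}(P).
\]
The claim is thus the same for $(F,P)$ and for $(F^d,P^d)$, and we may assume that
$F=G\lor H$. Write $c_{ij}$ for $c_{ij}(P)$, and suppose for a contradiction that
\begin{equation}\label{eq:small}
 |G|_i+|H|_i<c_{i,i+1}+c_{i,i-1}\qquad\text{for all $i$.}
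\end{equation}
Since $G,H\le F$, Lemma~\ref{lem:cost} shows that $G_{ij}$ and $H_{ij}$ reject
$B_{ik}$. By (A) and Lemma~\ref{lem:product}, we obtain
\begin{equation}\label{eq:alt}
 |G|_i\ge c_{ij}\quad\text{or}\quad|H|_j\ge c_{ji}\qquad\text{for all $i\neq j$.}
\end{equation}

\emph{Choosing the subformula.} We claim that $|H|_i<c_{i,i+1}$ for all $i$, or
$|G|_i<c_{i,i-1}$ for all $i$. Indeed, suppose that $|H|_i\ge c_{i,i+1}$ for some
$i$. Then $|G|_i<c_{i,i-1}$ by~\eqref{eq:small}, and hence $|H|_{i-1}\ge c_{i-1,i}$
by~\eqref{eq:alt}. This is the assumption we started with, for $i-1$ in place of
$i$. Going around the cycle, we obtain $|G|_i<c_{i,i-1}$ for all three indices.

After exchanging the names of $G$ and $H$ if necessary, we therefore have an
$\varepsilon\in\{1,-1\}$ with
\begin{equation}\label{eq:light}
 |H|_i<c_{i,i+\varepsilon}\qquad\text{for all $i$.}
\end{equation}

\emph{Shrinking the position.} Let $P'$ result from $P$ by replacing each of the
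three sets $A_{i,i+\varepsilon}$ with
\[
 A'_{i,i+\varepsilon}:=\{a\in A_{i,i+\varepsilon}\mid H_{i,i+\varepsilon}(a)=0\}.
\]
The other nine sets are kept. As $H_{i,i+\varepsilon}$ rejects $B_{i,i-\varepsilon}$,
Proposition~\ref{prop:sub} and~\eqref{eq:light} give
\[
 L(A'_{i,i+\varepsilon},B_{i,i-\varepsilon})\ge c_{i,i+\varepsilon}-|H|_i>0.
\]
So the new sets are non-empty, and $P'$ is a position with
\begin{equation}\label{eq:newcost}
 c_{i,i+\varepsilon}(P')\ge c_{i,i+\varepsilon}-|H|_i
 \qquad\text{and}\qquad
 c_{i,i-\varepsilon}(P')=c_{i,i-\varepsilon}.
\end{equation}

We check that $G$ solves $P'$. Condition (B) holds because $G\le F$. For (A), every
unordered pair of blocks is of the form $\{i,j\}$ with $j=i+\varepsilon$. Let
$a_i\in A'_{ij}$ and $a_j\in A_{ji}$. Then $F$ accepts $(a_i,a_j,\zero_k)$, while
$H(a_i,a_j,\zero_k)\le H_{ij}(a_i)=0$. Hence $G$ accepts it.

By the induction hypothesis and~\eqref{eq:newcost}, some block $i$ satisfies
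$|G|_i\ge c_{i,i+1}+c_{i,i-1}-|H|_i$. This contradicts~\eqref{eq:small}.
\end{proof}

\subsection{A lower bound via separating nodes}

Lemma~\ref{lem:double} alone yields only a factor of $4$ per level. For the rest we
cut the formula at a suitable node, as in Spira's depth reduction~\cite{Spi71}, and
compare the two sides.

In this subsection $F$ computes $\Maj(f_1,f_2,f_3)$. For a node $v$, let
\[
 \ins_i(v):=|F^v|_i\qquad\text{and}\qquad
 \outs_i(v):=|F|_i-\ins_i(v)=|O_v|_i+|N_v|_i.
\]
If there are few leaves from one block outside $v$, then we can use that block to
make the path to $v$ decisive. The $\lor$-siblings and the $\land$-siblings then face
separate tasks, which accounts for the factor $2$ in the next lemma.

\begin{lem}\label{lem:outside}
If $\outs_i(v)<\ell_i$ and $\outs_j(v)<2\ell_j$, then $\ins_k(v)\ge\ell_k$.
\end{lem}
\begin{proof}
One of $|O_v|_j$ and $|N_v|_j$ is less than $\ell_j$. The formula $F^d$ computes
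$\Maj(f_1^d,f_2^d,f_3^d)$. Passing to it preserves all $\ell_i$ and all leaf counts,
and exchanges the two kinds of siblings. We may thus assume $|O_v|_j<\ell_j$.

Let $U:=F[v/1]$. Then $U_{ik}\ge F_{ik}$ and $U_{ij}\ge F_{ij}$, so both $U_{ik}$ and
$U_{ij}$ accept $f_i^{-1}(1)$. They have size $\outs_i(v)<\ell_i$, so neither of them
computes $f_i$. Hence there are $b_i,b_i'\in f_i^{-1}(0)$ with
\[
 U(b_i,\zero_j,\one_k)=1\qquad\text{and}\qquad U(b_i',\one_j,\zero_k)=1.
\]

Let $b_j\in f_j^{-1}(0)$. The assignment $(b_i,b_j,\one_k)$ is rejected by $F$ and
accepted by $U$. By Proposition~\ref{prop:path}(2), it is rejected by $O_v$, and then
so is $(\zero_i,b_j,\one_k)$. This shows that $(O_v)_{jk}$ rejects $f_j^{-1}(0)$.

Similarly, let $b_k\in f_k^{-1}(0)$. The assignment $(b_i',\one_j,b_k)$ is rejected by
$F$ and accepted by $U$. It is therefore rejected by $F^v$, and so is
$(\zero_i,\one_j,b_k)$. Thus $(F^v)_{kj}$ rejects $f_k^{-1}(0)$.

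Finally, $O_v\lor F^v\ge F$ accepts $(\zero_i,a_j,a_k)$ for all $a_j\in f_j^{-1}(1)$
and $a_k\in f_k^{-1}(1)$. Lemma~\ref{lem:product}, applied to the formulas $O_v,F^v$
and the blocks $j,k$, yields $|O_v|_j\ge\ell_j$ or $|F^v|_k\ge\ell_k$. The first
alternative is excluded by our assumption.
\end{proof}

\begin{lem}\label{lem:profile}
For every ordering $i,j,k$, at least one of the following holds:
\[
 |F|_i\ge\tfrac32\ell_i,\qquad |F|_j\ge2\ell_j,\qquad |F|_k\ge3\ell_k.
\]
\end{lem}
\begin{proof}
Suppose all three fail. Let $v$ be a deepest node with $\outs_i(v)<\ell_i$. Such a
node exists, as the root has this property. We apply Lemma~\ref{lem:outside} to $v$
three times, with different orderings of the blocks.
\begin{itemize}
\item From $\outs_i(v)<\ell_i$ and $\outs_j(v)\le|F|_j<2\ell_j$ we get
$\ins_k(v)\ge\ell_k$. As $|F|_k<3\ell_k$, it follows that $\outs_k(v)<2\ell_k$.
\item From $\outs_i(v)<\ell_i$ and $\outs_k(v)<2\ell_k$ we get $\ins_j(v)\ge\ell_j$.
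As $|F|_j<2\ell_j$, it follows that $\outs_j(v)<\ell_j$.
\item From $\outs_j(v)<\ell_j$ and $\outs_k(v)<2\ell_k$ we get $\ins_i(v)\ge\ell_i$.
\end{itemize}
In particular, $F^v$ contains leaves from all three blocks, so $v$ has two children.
By the choice of $v$, each child $u$ satisfies $\outs_i(u)\ge\ell_i$, and hence
$\ins_i(u)\le|F|_i-\ell_i<\ell_i/2$. Adding up over the two children gives
$\ins_i(v)<\ell_i$, a contradiction.
\end{proof}

\subsection{From blocks to the whole formula}

It remains to combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F$ compute $\Maj(f_1,f_2,f_3)$, and let $r_i:=|F|_i/\ell_i$. Number the blocks
so that $r_1\le r_2\le r_3$. Since $F$ solves the initial position, $r_1\ge1$ by
Lemma~\ref{lem:cost} and $r_3\ge2$ by Lemma~\ref{lem:double}. By
Lemma~\ref{lem:profile}, we have $r_1\ge\frac32$, or $r_2\ge2$, or $r_3\ge3$. So
$(r_1,r_2,r_3)$ is coordinatewise at least one of
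\[
 (\tfrac32,\tfrac32,2),\qquad(1,2,2),\qquad(1,1,3).
\]
In each case $\sum_i(r_i-1)\ge2$, and all terms of this sum are non-negative.
Therefore
\[
 |F|=\sum_i\ell_i+\sum_i(r_i-1)\ell_i\ge\sum_i\ell_i+2\min_i\ell_i.\qedhere
\]
\end{proof}

\section{Upper bounds and exact values}\label{sec:upper}

We now compare Theorem~\ref{thm:lower} with the formulas obtained by substitution.
Afterwards we show that two other natural approaches cannot give the same result.

\subsection{Majority as the outer function}

\begin{thm}\label{thm:main}
For every $h\ge0$ and every non-constant monotone function $f$,
\[
 L(\Maj^h\circ f)=5^h\cdot L(f).
\]
In particular, $L(\Maj^h)=5^h$.
\end{thm}

In terms of the number $n=3^h$ of variables, the size of $\Maj^h$ is thus
$n^{\log_35}=n^{1.464\ldots}$, where the previous lower bound was of order
$n^{\log_34}=n^{1.261\ldots}$. We prove a slightly more general statement for a
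single gate.

\begin{lem}\label{lem:exact}
Let $f_1,f_2,f_3$ be non-constant monotone functions on pairwise disjoint sets of
variables, with $L(f_1)=L(f_2)\le L(f_3)$. Then
$L(\Maj(f_1,f_2,f_3))=4L(f_1)+L(f_3)$.
\end{lem}
\begin{proof}
For the upper bound, substitute optimal formulas for $f_1,f_2,f_3$ in place of
$x,y,z$ in~\eqref{eq:maj}. The lower bound is Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $h=0$ is trivial. The function $\Maj^{h+1}\circ f$ is the majority of three
copies of $\Maj^h\circ f$ on disjoint variables, so Lemma~\ref{lem:exact} gives
$L(\Maj^{h+1}\circ f)=5L(\Maj^h\circ f)$. For the last statement, let $f$ be a single
variable.
\end{proof}

Lemma~\ref{lem:exact} also covers the unbalanced tree in which every gate has two
variables among its arguments. There it recovers the monotone case of Ueno's value
$4h+1$ for height $h$~\cite{Ueno09}.

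\subsection{Majority as the inner function}

We have removed the levels of $\Maj^h$ from the top. One might try to remove them
from the bottom instead, by showing $L(g\circ\Maj)=5L(g)$ for every monotone $g$.
This equation is false, so monotone formula size is not multiplicative in general.

\begin{thm}\label{thm:inner}
The function of seven variables
\begin{equation}\label{eq:g}
 g:=\big((p_2\lor p_3)\land(q_1\lor w)\big)\lor
    \big((p_1\lor p_3)\land(q_2\lor w)\big)\lor
    \big((p_1\lor p_2)\land(q_3\lor w)\big)
\end{equation}
satisfies $L(g)=11$ and $L(\Maj\circ g)=55$, but $L(g\circ\Maj)\le54$.
\end{thm}

Here we identify an assignment with the set of variables that it makes true. The
lower bound on $L(g)$ uses a familiar argument for read-once formulas.

\begin{lem}\label{lem:cycle}
Let $E$ be a formula over $p_1,p_2,p_3,q_1,q_2,q_3$ that accepts $\{p_i,q_j\}$ for all
$i\ne j$ and rejects $\{p_i,q_i\}$ for all $i$. Then $|E|\ge9$.
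\end{lem}
\begin{proof}
Fix an ordering $i,j,k$. If all variables other than $p_i$ and $q_j$ are set to $0$,
then $E$ computes $p_i\land q_j$. If instead $p_k=q_k=1$ and $p_j=q_i=0$, then $E$
computes $p_i\lor q_j$. In particular, both variables occur in $E$.

Suppose each of them occurs only once. Every monotone function of one variable is
constant or the identity. So any restriction of $E$ to $p_i,q_j$ that depends on both
variables computes the operation at the lowest common ancestor of their leaves. This
cannot be both $\land$ and $\lor$. Hence $p_i$ or $q_j$ occurs at least twice.

The pairs $\{p_i,q_j\}$ with $i\neq j$ are the edges of a cycle of length six, and the
repeated variables form a vertex cover of it. There are thus at least three of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Every $p_i$ occurs in one of the first two disjuncts of~\eqref{eq:g}. The last
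occurrence of $w$ can therefore be dropped, and $L(g)\le11$.

Conversely, let $F$ compute $g$. If $w$ occurs at least twice, we set $w$ to $0$ and
apply Lemma~\ref{lem:cycle}, which gives $|F|\ge9+2$. Otherwise $w$ occurs at exactly
one leaf $v$, and we use Proposition~\ref{prop:path}. As $F\le O_v\lor w$, the formula
$O_v$ accepts $\{p_i,q_j\}$ for $i\ne j$. It rejects $\{p_i,q_i\}$, because $g$ rejects
this set and accepts $\{p_i,q_i,w\}$. Thus $|O_v|\ge9$. The formula $N_v$ accepts each
$\{p_i\}$, because $g$ accepts $\{p_i,w\}$ and rejects $\{p_i\}$. It rejects the empty
set, because $N_v\land w\le F$ and $g$ rejects $\{w\}$. So $N_v$ contains all three
$p_i$, and $|F|\ge9+3+1$. In both cases $|F|\geq11$. Hence $L(g)=11$, and
$L(\Maj\circ g)=55$ by Theorem~\ref{thm:main}.

For $g\circ\Maj$, we start from~\eqref{eq:g} and replace each of the nine occurrences
of the $p_i$ and $q_i$ by a formula of size $5$ for its block. Let $x_1,x_2,x_3$ be the
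block of $w$. In the $i$th disjunct we replace $w$ by $M_i:=x_i\land(x_j\lor x_k)$. The
total size is $9\cdot5+3\cdot3=54$.

If $\Maj(x_1,x_2,x_3)=0$, then all $M_i$ are false and the formula is correct. If
$\Maj(x_1,x_2,x_3)=1$, then at least two $M_i$ are true. Any two disjuncts
of~\eqref{eq:g} together contain $p_1,p_2,p_3$. So the formula is true exactly if one of
the blocks of $p_1,p_2,p_3$ has majority $1$, which is again correct.
\end{proof}

\subsection{The linear programming bound}

Call a rectangle $A\times B\subseteq f^{-1}(1)\times f^{-1}(0)$ \emph{monochromatic} if
a single variable separates $A$ from $B$. A \emph{fractional partition} gives
non-negative weights to monochromatic rectangles such that, for every pair in
$f^{-1}(1)\times f^{-1}(0)$, the rectangles containing it have total weight exactly $1$.
The least total weight $\LP(f)$ of a fractional partition is the monotone version of
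the bound of~\cite{KKN95}. Ueno~\cite{Ueno09} noted the case $h=1$ of the following
estimate, and it extends by composition.

\begin{prop}
$\LP(\Maj^h)\le4.5^h$ for all $h\geq0$.
\end{prop}
\begin{proof}
The case $h=0$ is clear, so let $h\ge1$. For every accepted input $a$, choose a block
$r(a)$ such that $\Maj^{h-1}$ has value $1$ on the other two blocks. For every rejected
input $b$, choose a block $s(b)$ such that it has value $0$ on the other two. Consider
the nine rectangles
\[
 \{a\mid r(a)\ne k\}\times\{b\mid s(b)\ne k\}
 \qquad\text{and}\qquad
 \{a\mid r(a)=i\}\times\{b\mid s(b)=j\},
\]
three of the first kind and six of the second. Every pair $(a,b)$ lies in exactly two
of them. In each of them, block $k$ has value $1$ in all rows and $0$ in all columns.
Subdivide each rectangle according to an optimal fractional partition for this block,
and halve the weights. This shows $\LP(\Maj^h)\le\frac92\LP(\Maj^{h-1})$.
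\end{proof}

By Theorem~\ref{thm:main}, the monotone formula size of $\Maj^h$ therefore exceeds the
linear programming bound by a factor of at least $(10/9)^h$.

\section{Conclusion}

We have shown that expanding each gate gives an optimal monotone formula for recursive
majority, at every height and with any non-constant monotone function at the inputs.
The lower bound treats the inner function as a black box. It rests on a cyclic way of
charging discarded subformulas and on a comparison of the leaves inside and outside a
separating node. With majority as the inner function, substitution is no longer always
optimal.

The main remaining question is whether negations help. Our proofs use that the
assignment $\one_j$ dominates all other assignments to its block, and we know no
replacement for this in the presence of negated variables.

A second question concerns inner functions of different sizes. If
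$\ell_1\le\ell_2\le\ell_3$, then the monotone formula size of $\Maj(f_1,f_2,f_3)$ lies
between $3\ell_1+\ell_2+\ell_3$ and $2\ell_1+2\ell_2+\ell_3$. Proving the larger value
would determine the monotone formula size of every tree of majority gates on distinct
variables.

\end{document}
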